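\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\def\p{\partial}
\def\eps{\epsilon}
\def\cW{\mathcal W}
\def\cL{\mathcal L}
\def\fg{\mathfrak g}
\def\fn{\mathfrak n}
\def\fb{\mathfrak b}
\def\fp{\mathfrak p}
\def\bmu{\boldsymbol\mu}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\LARGE Exact $\cW_N$ symmetry of higher spin black holes\\[6pt]
at finite chemical potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the equal-time symmetries of $sl(N,\mathbb R)\times sl(N,\mathbb R)$ Chern-Simons theory with the light-cone boundary conditions of higher spin black holes. We show that an exact $\cW_N\times\cW_N$ algebra with unchanged central charge exists at finite chemical potentials, on the open part of phase space where a Wronskian does not vanish. This holds for every $N\geq3$, both for generic potentials and for a spin 3 potential alone. The generators are given in closed form. We also treat the smaller phase space defined by perturbation theory in the potentials. There we prove that the $\cW$ algebra is undeformed to all orders, for every semisimple gauge algebra and every $sl(2,\mathbb R)$ embedding, and we show for $sl(3,\mathbb R)$ that the series has no radius of convergence common to all Fourier modes. Finally, we prove that all the equal-time KdV charges are canonical and commute.
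\end{abstract}

\tableofcontents

\section{Introduction}

Pure higher spin gravity in $AdS_3$ is a Chern-Simons theory with gauge algebra $\fg\times\fg$. Boundary conditions of Brown-Henneaux type \cite{BH} implement a Drinfeld-Sokolov reduction \cite{DS}, and the asymptotic symmetries form two copies of a classical $\cW$ algebra \cite{HR,CFPT}. The black holes of Gutperle and Kraus \cite{GK,AGKP} violate these conditions. They carry a chemical potential $\mu$ in the light-cone component $a_-$ of the connection, and $a_-$ contributes to the charges on a constant time slice.

Comp\`ere and Song \cite{CS} analyzed this problem for $sl(3,\mathbb R)$. In perturbation theory the initial data consist of two functions, and they found generators which obey the $\cW_3$ algebra through order $\mu^3$. They expected this to persist to all orders. At finite $\mu$ the initial data consist of four functions, and they found the algebra $\cW_3^{(2)}$ instead. They also wrote down a tower of equal-time KdV charges, and checked that the first four are canonical and commute.

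The status of the $\cW_3$ symmetry has since been disputed. One can keep it manifest by placing the potentials in $a_t$ \cite{HPTT}, but these are different boundary conditions, which deform the Hamiltonian of the dual theory rather than its action \cite{dBJ}. For the original conditions, Bunster et al.\ \cite{BHPTT} concluded that the black hole of \cite{GK} is a $\cW_3^{(2)}$ black hole without spin 3 charge. Cabo-Bizet and Giraldo-Rivera \cite{CG} argued that the perturbative bracket fails to be isomorphic to $\cW_3$ already at first order. Comp\`ere, Jottar and Song \cite{CJS}, on the other hand, defined charges of stationary solutions from the holonomy around the spatial circle. They expected these to be zero modes of an undeformed $\cW$ algebra for any gauge algebra and embedding, and gave evidence for a finite radius of convergence. We know of no all-orders proof, and of no construction of $\cW_N$ charges at finite $\mu$ with these boundary conditions.

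In this paper we provide both. Our main result is that the principal symmetry does not require perturbation theory. Restrict the first component of a flat section to the spatial circle and normalize it by its Wronskian. It obeys an ordinary differential equation of order $N$. We show that the coefficients of this equation are canonical charges which obey $\cW_N$ exactly, although the full equal-time algebra is larger. For $N=3$ the Wronskian is one of the spin 3/2 currents of $\cW_3^{(2)}$, which explains how the findings of \cite{CS} and \cite{BHPTT} fit together. On the perturbative phase space we prove the all-orders statement for every semisimple $\fg$ and every embedding.

Two known ideas enter the proofs. The first is that the $\cW_N$ bracket is a quotient of the Kac-Moody bracket by a parabolic loop group, as in the geometry of projective curves \cite{MB,CIM}. It is closely related to inverse Hamiltonian reduction, which embeds $\cW_3^{(2)}$ in the product of $\cW_3$ with a half-lattice algebra \cite{AKR}. The new step is to show that the corresponding transformations preserve the boundary conditions with sources. The second idea is the homotopy argument for the uniqueness of transverse Poisson structures \cite{We,FM}, which we adapt to local functionals.

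Section \ref{sec:cs} sets up the boundary conditions and the charges. Section \ref{sec:finite} constructs $\cW_N$ at finite $\mu$ and works out the case $N=3$. Section \ref{sec:pert} deals with perturbation theory and its convergence, and Section \ref{sec:kdv} with the KdV charges. A matrix needed in Section \ref{sec:finite} is computed in the appendix. All algebras are classical.

\section{Chern-Simons theory with chemical potentials}\label{sec:cs}

We work in radial gauge with the reduced connection $a(x^+,x^-)$, where $x^\pm=t\pm\phi$ and $\phi\sim\phi+2\pi$. Thus $\p_\phi=\p_+-\p_-$ and $a_\phi=a_+-a_-$. We write $D=d+\ad a$. The barred sector is identical and commutes with the unbarred one, so we omit it.

\subsection{Dirichlet boundary conditions}

Let $\fg$ be semisimple and let $e,h,f$ be an $sl(2,\mathbb R)$ triple, with $[e,f]=h$, $[h,e]=2e$ and $[h,f]=-2f$. The degree is the eigenvalue of $\frac12\ad h$, and $\fg_{\leq d}$ is the span of the elements of degree at most $d$. The invariant form is normalized by $\Tr h^2=2$. With $V=\ker\ad f$ we have
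\begin{equation}
\fg=\ker\ad e\oplus\im\ad f=V\oplus\im\ad e,\qquad V^\perp=\im\ad f .
\end{equation}
Let $\pr$ be the projection on $\ker\ad e$ along $\im\ad f$. The boundary conditions of \cite{GK,CS,CJS} are
\begin{equation}\label{bc}
a_+=e+u,\quad u\in V,\qquad\qquad \pr a_-=\bmu ,
\end{equation}
where the constant $\bmu\in\ker\ad e$ collects the chemical potentials.

We will often use the Drinfeld-Sokolov recursion. The map $\ad e$ is an isomorphism from $\im\ad f$ to $\im\ad e$, and $\p_++\ad u$ does not raise the degree. Solving degree by degree, any $\fg$-valued function $Y$ can be written uniquely as
\begin{equation}\label{split}
Y=y+D_+\eta,\qquad y\in V,\quad\eta\in\im\ad f,
\end{equation}
where $y$ and $\eta$ are differential operators applied to $Y$. In particular, for every function $\eps$ with values in $\ker\ad e$ there is a unique $\lambda[\eps]$ such that
\begin{equation}\label{DSpar}
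\pr\lambda[\eps]=\eps,\qquad D_+\lambda[\eps]\in V .
\end{equation}
Flatness is then equivalent to
\begin{equation}\label{ward}
a_-=\lambda[\bmu],\qquad\p_-u=D_+\lambda[\bmu].
\end{equation}

\subsection{Infinitesimal symmetries}

We call $\lambda$ \emph{admissible} if $\delta a=D\lambda$ preserves \eqref{bc}. This means that $\lambda=\lambda[\eps]$ and
\begin{equation}\label{E}
E(\eps)\equiv\pr D_-\lambda[\eps]=\p_-\eps+\pr\big[a_-,\lambda[\eps]\big]=0 .
\end{equation}
The canonical charge of $\lambda$ is defined by
\begin{equation}\label{charge}
\delta Q_\lambda=\langle\lambda,\delta a_\phi\rangle,\qquad
\langle X,Y\rangle\equiv\frac k{2\pi}\oint_{t=0}d\phi\,\Tr(XY).
\end{equation}
As in \cite{CS}, $\lambda$ may depend on the fields. For any $\eps$ and any linearized solution $\delta a$, the relation $V\perp\im\ad f$ gives
\begin{equation}\label{green}
\p_-\Tr(\lambda[\eps]\,\delta a_+)-\p_+\Tr(\lambda[\eps]\,\delta a_-)=\Tr(E(\eps)\,\delta u).
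\end{equation}
Hence $\Tr(\lambda\,\delta a)$ is a closed one-form for admissible $\lambda$, and \eqref{charge} is conserved. The bracket of two integrable charges is $\{Q_1,Q_2\}=\delta_{\lambda_1}Q_2=\langle\lambda_2,D_\phi\lambda_1\rangle$.

Let $\hat u(\phi)$ be a $V$-valued field built from the solution at $t=0$. We say that $\hat u$ \emph{generates the $\cW$ algebra} if, for every periodic field-independent $\hat\eps(\phi)\in\ker\ad e$, the functional $\langle\hat\eps,\hat u\rangle$ is the charge of an admissible parameter which acts as
\begin{equation}\label{Wlaw}
\delta\hat u=\p_\phi\hat\lambda+[e+\hat u,\hat\lambda].
\end{equation}
Here $\hat\lambda$ solves \eqref{DSpar} with $(\eps,u,\p_+)$ replaced by $(\hat\eps,\hat u,\p_\phi)$. Equation \eqref{Wlaw} is the defining transformation law of the classical $\cW$ algebra with $c=6k$. At $\bmu=0$ one can take $\hat u=u$.

\subsection{Initial data}

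Charges and brackets only involve the fields and finitely many of their derivatives at $t=0$. We therefore treat solutions and gauge parameters as Taylor series in $t$ with smooth periodic coefficients. There are two phase spaces, as in \cite{CS}.

The \emph{finite $\mu$ phase space} consists of all solutions of \eqref{ward} at a given value of $\bmu$. Since $\p_+$ contains $\p_t$, these equations are of higher order in time.

The \emph{perturbative phase space} consists of the solutions which are formal power series in $\bmu$. Iterating $\p_+u=\p_\phi u+D_+\lambda[\bmu]$ expresses $\p_+u$ in terms of $u$ and its $\phi$ derivatives, so the initial data are just $u(0,\phi)$. In the same way, an admissible parameter is determined by $\eps(0,\phi)$.

\section{$\cW_N$ symmetry at finite $\mu$}\label{sec:finite}

In this section $\fg=sl(N,\mathbb R)$ with the principal embedding,
\begin{equation}
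e=\sum_iE_{i,i+1},\qquad f=\sum_i i(N-i)E_{i+1,i}.
\end{equation}
We write $u=\sum u_if^i$ and $\eps=\sum\eps_ie^i$ with $1\leq i\leq N-1$. The lower triangular and strictly lower triangular matrices form $\fb=\fg_{\leq0}$ and $\fn=\fg_{\leq-1}$. The potentials are
\begin{equation}
\bmu=\mu_2e+\mu_3e^2+\dots+\mu_{l+1}e^l,\qquad\mu_{l+1}\neq0,\qquad 2\leq l\leq N-1,
\end{equation}
where $\mu_s$ is the source of spin $s$. We will define a Wronskian $\Delta$ and a field $\hat u$, and prove the following.

\medskip
\emph{Suppose that either (a) $l=N-1$, or (b) $l=2$ and $\mu_2\neq1$. Then $\hat u$ generates $\cW_N$ on the open part of the finite $\mu$ phase space where $\Delta$ has no zero on the circle.}
\medskip

Case (a) is the generic one, with $\mu_N\neq0$ and all other potentials arbitrary. Case (b) contains the pure spin 3 deformation for every $N$.

\subsection{The generators}\label{sec:gen}

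Let $A(\phi)$ be any periodic $sl(N,\mathbb R)$ connection on the circle, and let $\psi$ be the first component of a local solution of $(\p_\phi+A)\Psi=0$. Define row vectors by
\begin{equation}
r_1=(1,0,\dots,0),\qquad r_{i+1}=r_iA-\p_\phi r_i ,
\end{equation}
so that $(-\p_\phi)^{i-1}\psi=r_i\Psi$, and set
\begin{equation}
\Delta=\det(r_1,\dots,r_N).
\end{equation}
This differential polynomial in $A$ is the Wronskian of the functions $\psi$, up to a constant. Assume that it has no zero.

Repeating the construction with $r_1$ rescaled by $|\Delta|^{-1/N}$ gives a periodic matrix of determinant $\pm1$. Used as a gauge transformation, it brings $A$ to companion form, which lies in $e+\fb$. A unipotent lower triangular transformation then brings it to the form
\begin{equation}\label{uhat}
g^{-1}Ag+g^{-1}\p_\phi g=e+\hat u,\qquad\hat u\in V .
\end{equation}
The field $\hat u$ is a polynomial in $A$, its derivatives and $\Delta^{-1}$. It is in one-to-one correspondence with the monic equation of order $N$ obeyed by $|\Delta|^{-1/N}\psi$. The generators of the symmetry are the components of $\hat u$ for $A=a_\phi$.

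The matrix $g$ takes values in the parabolic group $P$ of matrices with determinant $\pm1$ and first row $(*,0,\dots,0)$. A $P$-valued gauge transformation only rescales $\psi$, so it leaves $\hat u$ invariant. The Lie algebra $\fp$ of $P$ contains $\fb$, and $\fp^\perp$ is spanned by the $E_{i1}$ with $i>1$.

Fix $\hat\eps$, let $F[A]=\langle\hat\eps,\hat u\rangle$, and define its gradient $X$ by $\delta F=\langle X,\delta A\rangle$. It has two properties:
\begin{equation}\label{X}
D_\phi X\in\fp^\perp\subset\fb,\qquad\quad
\delta A=D_\phi X\ \text{ induces \eqref{Wlaw}.}
\end{equation}
The first is the invariance of $F$, which reads $\langle X,D_\phi\zeta\rangle=0$ for all $\zeta\in\fp$. For the second, covariance under $g$ lets us assume that $A=e+\hat u$. Then $X$ and $\hat\lambda$ have the same pairing with $V$-valued functions, and both are orthogonal to $D_\phi n$ for $n\in\fn$. By the recursion \eqref{split}, these two kinds of functions span all $\fb$-valued functions. Hence $X-\hat\lambda\in\fb^\perp=\fn$. Since $\fn\subset\fp$ acts trivially on $\hat u$, the second property follows.

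\subsection{The gauge parameters}\label{sec:ext}

It remains to turn $X$ into an admissible parameter. We show that for any $X(\phi)$ with $D_\phi X\in\fb$ there is an admissible $\lambda$ such that
\begin{equation}\label{ext}
\lambda|_{t=0}=X+n,\qquad n\in\fg_{\leq1-l}.
\end{equation}

Give $\p_+^mu_i$ the \emph{weight} $i+1+m$, and give $\p_+^m\eps_i$ the \emph{level} $m-i$. By the recursion, the degree $d$ part of $\lambda[\eps]$ is a sum of terms in which a monomial of some weight $\omega$ multiplies a derivative of $\eps$ of level $-d-\omega$. Either $\omega=0$ or $\omega\geq2$. At $u=0$,
\begin{equation}\label{lin}
\lambda[\eps]=\sum_i\sum_{m=0}^{2i}c_{im}\,\p_+^m\eps_i\,(\ad f)^me^i,\qquad
D_+\lambda[\eps]=\sum_ic_i\,\p_+^{2i+1}\eps_i\,f^i,
\end{equation}
and all the constants $c_{im}$, $c_i$ are nonzero. Taking $\eps=\bmu$, we see that the degree $d$ part of $a_-$ only contains monomials of weight at most $l-d$. Therefore
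\begin{equation}\label{deg}
a_\phi\in\fg_{\leq l},\qquad\delta a_\phi\in\fg_{\leq l-2},
\end{equation}
for every variation $\delta$ within the phase space.

Our unknowns are the values on the circle of the derivatives of level $r$, which we collect in
\begin{equation}
\xi_r=\big(\p_+^{r+i}\eps_i\big)_{i\geq-r}.
\end{equation}
The $\xi_r$ are independent, and together they determine the Taylor series of $\eps$. Write $E=\sum E_je^j$ and replace $\p_-$ by $\p_+-\p_\phi$ in \eqref{E}. The equation $\p_+^mE_j=0$ on the circle involves only levels up to $r=l+m-j$, and we call it an equation of level $r$. We solve these equations in three steps.

\paragraph{Low levels.}
Let $\delta u=D_+\lambda[\eps]$. We fix the $\xi_r$ with $r\leq l-1$ by requiring on the circle
\begin{equation}\label{low}
\lambda[\eps]-X\in\fg_{\leq-l},\qquad\quad
\p_+^m\delta u_i=0\quad\text{for }i+1+m\leq l-1 .
\end{equation}
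By \eqref{lin} there is exactly one condition for each component of each $\xi_r$. It comes from the first set if $r\leq i$, and from the second set if $r>i$. That component appears with a nonzero constant coefficient, and the other unknowns in the condition have lower level. So \eqref{low} has a unique solution.

\paragraph{The equations of level at most $l-1$.}
These now hold automatically. Choose the higher $\xi_r$ arbitrarily for the moment, since they do not enter these equations. Let $\delta a_-\in\im\ad f$ be the variation of $\lambda[\bmu]$ induced by $\delta u$, and put
\begin{equation}
Y=D_-\lambda[\eps]-\delta a_- ,\qquad\pr Y=E .
\end{equation}
Flatness gives $D_+D_-\lambda[\eps]=\p_-\delta u+[a_-,\delta u]$. Varying $D_+a_-\in V$ gives $D_+\delta a_--[a_-,\delta u]\in V$. Hence $D_+Y\in V$, which means that $Y=\lambda[E]$.

On the circle we also have
\begin{equation}
Y=\delta u-D_\phi\lambda[\eps]-\delta a_- ,
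\end{equation}
and each term lies in $\fb$. For the first this is clear. For the second it follows from $D_\phi X\in\fb$, \eqref{deg} and \eqref{low}. For the third, the positive degree part of $a_-$ only involves weights up to $l-1$, whose variations vanish by \eqref{low}. Thus $\lambda[E]$ has no component of positive degree on the circle. By the triangular form of the recursion, $\p_+^mE_j=0$ there for all $m<j$. These are precisely the equations of level at most $l-1$.

\paragraph{High levels.}
Define a constant square matrix $M$ of size $N-1$ by
\begin{equation}\label{M}
\pr\big[e^l,\lambda[\eps]\big]\Big|_{u=0}=\sum_{i,j}M_{ji}\,\big(\p_+^{l+i-j}\eps_i\big)\,e^j .
\end{equation}
For $r\geq l-1$ there is one equation of level $r$ for each $j$, and together they read
\begin{equation}\label{high}
\mu_{l+1}M\xi_r=\text{terms of level}<r .
\end{equation}
The right-hand side is linear in the lower $\xi$ and their $\phi$ derivatives. If $M$ is invertible, \eqref{high} determines $\xi_l,\xi_{l+1},\dots$ in turn, and \eqref{ext} holds with $n\in\fg_{\leq-l}$. We show in Appendix \ref{app} that $M$ is invertible in case (a).

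In case (b), $M$ can be singular, but the appendix shows that $\mathbb R^{N-1}=\ker M\oplus\im M$. We then keep one more term. Using $\pr[e,\lambda[\eps]]=-\p_+\eps$ at $u=0$, and the fact that the fields have weight at least two, we get
\begin{equation}\label{high2}
\mu_3M\xi_r+(1-\mu_2)\,\xi_{r-1}=\text{terms of level}\leq r-2,\qquad r\geq2 .
\end{equation}
Suppose that the equations of level below $r$ are solved. They involve $\xi_{r-1}$ only through $M\xi_{r-1}$, so we may shift $\xi_{r-1}$ by any function with values in $\ker M$. Since $\mu_2\neq1$, this shift solves the $\ker M$ component of \eqref{high2}. We then choose $\xi_r$ to solve the $\im M$ component. Each $\xi_r$ is modified at most once, and only levels $r\geq1$ are affected. On the circle, $\lambda$ therefore changes only by an element of $\fg_{\leq-1}$. This proves \eqref{ext} in case (b) as well.

\subsection{The algebra}

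Apply \eqref{ext} to the gradient $X$ of $F=\langle\hat\eps,\hat u\rangle$, which is allowed by \eqref{X}. By \eqref{deg}, the product $n\,\delta a_\phi$ has negative degree and zero trace. Hence
\begin{equation}
\delta Q_\lambda=\langle X,\delta a_\phi\rangle+\langle n,\delta a_\phi\rangle=\delta F .
\end{equation}
The charge is integrable and equal to $F$. The parameter acts by $\delta a_\phi=D_\phi X+D_\phi n$. The second term leaves $\hat u$ invariant because $n\in\fp$, and the first gives \eqref{Wlaw}. This completes the proof that $\hat u$ generates $\cW_N$ with $c=6k$.

The condition $\Delta\neq0$ holds for every stationary, axisymmetric solution whose $a_\phi$ has distinct eigenvalues. Indeed, $a_+$ commutes with $a_\phi$ and is then a polynomial in it. The row vector $r_1$ is cyclic for $a_+$, so it is cyclic for $a_\phi$. For these solutions $e+\hat u$ is a constant matrix conjugate to $a_\phi$. The charges defined from the holonomy in \cite{CJS} are thus zero modes of an exact $\cW_N$ algebra.

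The proof applies unchanged to any $l$ for which $M$ is invertible. In that case the equations of level $l$, together with $\p_+\xi_r=\xi_{r+1}$, form a first order system in normal form. By the Cauchy-Kovalevskaya theorem, the Taylor series of $\lambda$ then converges near the circle if the background and $\hat\eps$ are analytic. We leave open the cases with $3\leq l\leq N-2$ and singular $M$. These first occur beyond $N=4$.

\subsection{The $sl(3,\mathbb R)$ theory}\label{sec:sl3}

In terms of the fields $\cL,\cW$ and the potential $\mu$ of \cite{CS}, set
\begin{equation}
v=\frac{2\cL}k,\qquad w=-\frac{2\cW}k,\qquad\nu=\mu_3=2\mu,\qquad\mu_2=0 .
\end{equation}
Then $a_+=e+v(E_{21}+E_{32})+wE_{31}$, and \eqref{ward} is the Boussinesq system
\begin{equation}\label{bsq}
\p_-v=\nu\,\p_+w,\qquad\p_-w=\frac\nu3\,\p_+\big(4v^2-\p_+^2v\big).
\end{equation}
The spatial connection is
\begin{equation}
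a_\phi=\begin{pmatrix}\gamma&1&-\nu\\ \beta_-&-2\gamma&1\\ \tau&\beta_+&\gamma\end{pmatrix},\qquad
\begin{aligned}
\gamma&=\tfrac\nu3v,\\
\beta_\pm&=v-\nu w\pm\tfrac\nu3\p_+v,\\
\tau&=w-\nu v^2+\tfrac\nu3\p_+^2v .
\end{aligned}
\end{equation}
Its four entries $\gamma,\beta_\pm,\tau$ are the initial data. The Wronskian is
\begin{equation}
\Delta=1-3\nu\gamma-\nu^2\beta_+=-\frac{8\sqrt2\,\mu^{3/2}}k\,\mathcal G^+_\lambda ,
\end{equation}
where $\mathcal G^+_\lambda$ is the spin 3/2 generator of $\cW_3^{(2)}$ found in \cite{CS}.

Let primes denote $\p_\phi$ and define
\begin{gather}
\sigma=\beta_--\nu\tau,\qquad\theta=\frac{\Delta'}{3\Delta},\nonumber\\
d_1=\gamma+\theta,\qquad d_2=-2\gamma-\nu\beta_++\theta,\qquad d_3=\gamma+\nu\beta_+-2\theta .
\end{gather}
In the variables $|\Delta|^{-1/3}(\Psi_1,\Psi_2-\nu\Psi_3,\Delta\Psi_3)$ the connection becomes
\begin{equation}
\begin{pmatrix}d_1&1&0\\ \sigma&d_2&1\\ \Delta\tau&\Delta\beta_+&d_3\end{pmatrix}.
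\end{equation}
We eliminate the last two components and compare with the scalar operator $-\p_\phi^3+2\hat v\p_\phi+\hat v'-\hat w$ of the connection $e+\hat u$. The exact $\cW_3$ generators are $\hat\cL=k\hat v/2$ and $\hat\cW=-k\hat w/2$, with
\begin{align}
2\hat v&=\sigma+\Delta\beta_++\tfrac12(d_1^2+d_2^2+d_3^2)-(d_1-d_3)',\nonumber\\
\hat w&=\Delta\tau-d_3\sigma-d_1\Delta\beta_++d_1d_2d_3-\tfrac12(\sigma-\Delta\beta_++d_2')'\label{exact}\\
&\quad-\tfrac12(2d_1-d_3)d_1'-\tfrac12(d_1-2d_3)d_3' .\nonumber
\end{align}

Here $M$ is invertible, so $n\propto E_{31}$ in \eqref{ext}. The term $D_\phi n$ would make the first and last diagonal entries of $a_\phi$ unequal, so $n=0$. Hence $\delta a_\phi\in\fp^\perp$, and the $\cW_3$ charges commute with $\gamma$ and $\Delta$. Moreover, \eqref{exact} can be solved for $\sigma$ and $\tau$, so $(\hat v,\hat w,\gamma,\Delta)$ are coordinates on the open set $\Delta\neq0$. On that set the $\cW_3^{(2)}$ algebra of \cite{CS,BHPTT} is the product of $\cW_3$ with the algebra of $\gamma$ and $\Delta^{\pm1}$. This is a classical counterpart of the embedding of \cite{AKR}.

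As a check, we evaluate \eqref{exact} on perturbative solutions, for which \eqref{bsq} gives $\p_+v=v'+\nu w'+O(\nu^2)$ and $\p_+^2v=v''+2\nu w''+O(\nu^2)$. Up to $O(\nu^3)$,
\begin{align}
\hat v&=v+\nu\big(\tfrac12v'-\tfrac32w\big)+\nu^2\big(v''+\tfrac23v^2-\tfrac12w'\big),\nonumber\\
\hat w&=w+\nu\big(\tfrac12w'+\tfrac32v''-\tfrac83v^2\big)+\nu^2\big(\tfrac12w''+2vw+\tfrac23v'''-2vv'\big).
\end{align}
To the same order, the generators of \cite{CS} read
\begin{align}
\tilde v&=v-\tfrac32\nu w+\nu^2\big(\tfrac78v''+\tfrac23v^2\big),\nonumber\\
\tilde w&=w+\nu\big(\tfrac32v''-\tfrac83v^2\big)+\nu^2\big(\tfrac38w''+2vw\big).
\end{align}
They are related by
\begin{equation}
\begin{pmatrix}\hat v\\ \hat w\end{pmatrix}(\phi)=
\begin{pmatrix}\tilde v\\ \tilde w\end{pmatrix}\Big(\phi+\frac\nu2\Big)
+\frac{\nu^2}4\begin{pmatrix}w\\ \frac13(4v^2-v'')\end{pmatrix}'+O(\nu^3).
\end{equation}
The shift of $\phi$ is generated by the spin 2 zero mode, and the last term by the spin 3 zero mode. Through second order, the two sets of generators therefore agree up to an automorphism of $\cW_3$.

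\section{Perturbation in $\mu$}\label{sec:pert}

The parameters of Section \ref{sec:ext} involve inverse powers of the potentials and need not preserve the perturbative phase space. That space requires a separate argument. We now allow any semisimple $\fg$, any embedding and any $\bmu\in\ker\ad e$. A \emph{local series} is a formal power series in $\bmu$ whose coefficients are polynomials in $u(0,\phi)$ and its $\phi$ derivatives. We prove the following.

\medskip
\emph{There is a local series $\tilde u=u+O(\bmu)$ which generates the undeformed $\cW$ algebra on the perturbative phase space, to all orders in $\bmu$.}
\medskip

We then show that such series cannot converge uniformly in the mode number.

\subsection{The $\cW$ algebra to all orders}\label{sec:all}

Replace $\bmu$ by $s\bmu$ with $0\leq s\leq1$. The spatial connection is a local series $\alpha_s(u)=e+u+O(s\bmu)$. Call a function $\eta(\phi)$ \emph{conormal} if $\langle\eta,\delta\alpha_s\rangle=0$ for all $\delta u$. After integration by parts, this condition expresses $\pr\eta$ as a differential operator of order $O(\bmu)$ applied to the $\im\ad f$ part of $\eta$, which remains free.

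At $\bmu=0$, the decomposition \eqref{split} writes any function uniquely as a variation of $\alpha_s$ plus the covariant derivative of a conormal function, and it does so by differential operators. A formal perturbation of an invertible operator is invertible, so the same is true to all orders. In particular there are unique local series $y_s\in V$ and $\eta_s$, both $O(\bmu)$, such that
\begin{equation}\label{moser}
\p_s\alpha_s=-\delta_{y_s}\alpha_s+D_\phi\eta_s,\qquad\eta_s\text{ conormal}.
\end{equation}
Here $\delta_y$ is the variation under $\delta u=y$, and $D_\phi$ uses the connection $\alpha_s$.

Now solve $du_s/ds=y_s(u_s)$ with $u_0=\tilde u$. At each order in $\bmu$ this only requires integrating a polynomial in $s$. The map $\tilde u\mapsto u=u_1$ is an invertible local series, and its inverse defines $\tilde u(u)$. From now on we regard $A_s=\alpha_s(u_s)$ and $\eta=\eta_s(u_s)$ as functions of $\tilde u$. They satisfy
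\begin{equation}\label{path}
A_0=e+\tilde u,\qquad A_1=a_\phi,\qquad\p_sA_s=D_\phi\eta,\qquad\langle\eta,\delta A_s\rangle=0 .
\end{equation}

Fix $\tilde\eps(\phi)$. Let $\lambda_0$ be the corresponding Drinfeld-Sokolov parameter for $e+\tilde u$, and let $\delta_1\tilde u=D_\phi\lambda_0$ be the undeformed transformation \eqref{Wlaw}. Transport the parameter by
\begin{equation}\label{transport}
\p_s\lambda_s=[\lambda_s,\eta]+\delta_1\eta .
\end{equation}
By \eqref{path} and \eqref{transport}, both $Z=\delta_1A_s$ and $Z=D_\phi\lambda_s$ solve
\begin{equation}\label{Z}
\p_sZ=[Z,\eta]+D_\phi\delta_1\eta .
\end{equation}
They agree at $s=0$, so $\delta_1A_s=D_\phi\lambda_s$ for all $s$.

In particular, $D_\phi\lambda_1$ is the initial value of a linearized solution $\delta_1a$. Extend $\lambda_1$ in time by solving $D_t\lambda=\delta_1a_t$. Linearized flatness gives $D_t(D_\phi\lambda-\delta_1a_\phi)=0$. Hence $D\lambda=\delta_1a$ at all times, so $\lambda$ is admissible and acts on $\tilde u$ as in \eqref{Wlaw}.

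To compute its charge, take any other variation $\delta_2\tilde u$. Then $\delta_2A_s$ obeys \eqref{Z} with $\delta_1$ replaced by $\delta_2$. The commutator terms cancel by invariance of the trace, and we find
\begin{align}
\p_s\langle\lambda_s,\delta_2A_s\rangle
&=\langle\delta_1\eta,\delta_2A_s\rangle+\langle\lambda_s,D_\phi\delta_2\eta\rangle\nonumber\\
&=\langle\delta_1\eta,\delta_2A_s\rangle-\langle\delta_2\eta,\delta_1A_s\rangle=0 .
\end{align}
The last expression is the field-space exterior derivative of $\langle\eta,\delta A_s\rangle$, which vanishes identically by \eqref{path}. Comparing $s=1$ with $s=0$ gives
\begin{equation}
\delta_2Q_\lambda=\langle\lambda_0,\delta_2\tilde u\rangle=\delta_2\langle\tilde\eps,\tilde u\rangle .
\end{equation}
This proves the claim.

The map $\tilde\eps\mapsto\pr\lambda_1=\tilde\eps+O(\bmu)$ is invertible, so we have found all admissible parameters. On this phase space the $\cW$ algebra is the whole asymptotic symmetry algebra. By \eqref{path}, $a_\phi$ and $e+\tilde u$ have the same holonomy up to conjugation. This confirms the expectation of \cite{CJS} for every semisimple $\fg$ and every embedding.

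Our conclusion differs from that of \cite{CG}, where the $\cW_3$ generators of \cite{CS} were attributed to a gauge transformation that leaves the phase space. In the argument above, the path $A_s$ only serves to define the function $\tilde u$ on the original phase space. The transformation generated by $\tilde u$ preserves \eqref{bc}.

\subsection{Radius of convergence}

Return to $sl(3,\mathbb R)$. Let $\tilde u=u+O(\nu)$ be any local series which vanishes at $u=0$ and generates $\cW_3$. Its linear part acts on the Fourier modes $(v_n,w_n)$ by $2\times2$ matrices $T_n(\nu)$. We show that for $n\neq0$ their radius of convergence in $\mu=\nu/2$ is at most
\begin{equation}\label{radius}
\frac{\sqrt3}{8|n|}.
\end{equation}

Linearize \eqref{bsq} around $u=0$. The waves $e^{i(px^++qx^-)}$ have $q=\pm\nu p^2/\sqrt3$ and $w=\pm pv/\sqrt3$. Periodicity requires $p-q=n$, and the perturbative roots are
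\begin{equation}
p_\pm=\frac{2n}{1+\sqrt{1\mp z}},\qquad 1-\frac{dq}{dp}=\sqrt{1\mp z},\qquad z=\frac{4\nu n}{\sqrt3}.
\end{equation}
Each wave is generated by an admissible parameter with $v=-\p_+^3\eps_1$ and $w=\frac16\p_+^5\eps_2$.

Let $J=\Tr(\lambda\,\delta a)$, where $\lambda$ generates the wave $(p,q)$ and $\delta a$ is the complex conjugate of the wave $(\tilde p,\tilde q)$. By \eqref{green},
\begin{equation}
(q-\tilde q)J_+=(p-\tilde p)J_- .
\end{equation}
For the two different branches at the same $n$ we have $p-\tilde p=q-\tilde q\neq0$, so $J_\phi=J_+-J_-=0$. On a single branch, the limit $\tilde p\to p$ gives $J_\phi=(1-dq/dp)J_+$. For unit amplitude of $v$, one finds $J_+\propto2\eps_1\delta v+\eps_2\delta w=-4/(ip)^3$.

The symplectic form is therefore diagonal in the two amplitudes, with entries proportional to $\sqrt{1\mp z}/p_\pm^3$. The map from the amplitudes to $(v_n,w_n)$ has determinant $-(p_++p_-)/\sqrt3$. In the variables $(v_n,w_n)$, the determinant of the symplectic form is thus
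\begin{equation}\label{det}
\det\Omega_n(\nu)=\text{const}\times\frac{\sqrt{1-z^2}}{p_+^3\,p_-^3\,(p_++p_-)^2}.
\end{equation}

Since $\tilde u$ has undeformed brackets, $\det\Omega_n(\nu)=\det\Omega_n(0)\det T_n\det T_{-n}$. The coefficients of $T_{-n}$ are the complex conjugates of those of $T_n$. If $T_n$ converged in a disc larger than $|z|<1$, then \eqref{det} would be analytic at $z=1$. But it vanishes there like $\sqrt{1-z}$. This proves \eqref{radius}.

Consequently there is no $\mu\neq0$ at which the perturbative generators converge for all modes, however they are chosen. The evidence for convergence in \cite{CJS} comes from stationary solutions, which do not probe this obstruction. The generators \eqref{exact} avoid it because they depend on all four initial data.

\section{KdV charges}\label{sec:kdv}

We finally show that the whole equal-time KdV tower of \cite{CS} is canonical and commutes. The argument applies to $sl(N,\mathbb R)$ with $\bmu=\mu_3e^2$, on either phase space.

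In this case \eqref{ward} is the second flow of the $N$-th KdV hierarchy. We use the following standard facts \cite{DS,Di}. For each $j\geq1$ not divisible by $N$ there are polynomials $\mathsf h_j,\mathsf l_j$ in $u$ and its $\p_+$ derivatives such that $\p_-\mathsf h_j=\p_+\mathsf l_j$. Define $\eps^{(j)}$ by
\begin{equation}\label{grad}
\Tr(\eps^{(j)}\delta u)=\delta\mathsf h_j+\p_+\Xi_j ,
\end{equation}
where $\Xi_j$ is local and linear in $\delta u$, and let $\delta_ju=D_+\lambda[\eps^{(j)}]$. Then each $\delta_i\mathsf h_j$ equals $\p_+\Xi_{ij}$ for some differential polynomial $\Xi_{ij}$.

The equal-time charges are the periods of the closed forms $\varpi_j=\mathsf h_jdx^++\mathsf l_jdx^-$,
\begin{equation}
\mathcal H_j=\frac k{2\pi}\oint d\phi\,(\mathsf h_j-\mathsf l_j).
\end{equation}
Below, all $\p_-$ derivatives are eliminated with \eqref{ward} and its linearization.

First, $\p_-$ of \eqref{grad} is a total $\p_+$ derivative. By \eqref{green}, so is $\Tr(E(\eps^{(j)})\delta u)$. Since $\delta u$ is an arbitrary function of $x^+$, this forces $E(\eps^{(j)})=0$. Thus $\lambda^{(j)}=\lambda[\eps^{(j)}]$ is admissible.

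Second, the one-form $\Tr(\lambda^{(j)}\delta a)-\delta\varpi_j-d\Xi_j$ is closed and has no $dx^+$ component. Its $dx^-$ component is local, linear in $\delta u$ and annihilated by $\p_+$, so it vanishes. Integrating around the circle shows that $\mathcal H_j$ is the canonical charge of $\lambda^{(j)}$.

Third, $\delta_i\varpi_j-d\Xi_{ij}$ is also closed with no $dx^+$ component. Its $dx^-$ component is a differential polynomial annihilated by $\p_+$, hence a constant. This constant is zero, because $\delta_iu$ and $\p_-u$ vanish at $u=0$. So $\delta_i\varpi_j$ is exact, and
\begin{equation}
\{\mathcal H_i,\mathcal H_j\}=0\qquad\text{for all }i,j .
\end{equation}

\appendix

\section{The matrix $M$}\label{app}

We use the ordinary matrix trace $\tr$ and note that $\tr(f^ie^i)>0$. In \eqref{M}, take $\eps$ proportional to $\exp(x^+)$. Then $\lambda[\eps]=(1+\ad e)^{-1}y$ with $y\in V$. Pairing $\lambda$ and $[e^l,\lambda]$ with $f^j$ shows that $M$ is similar to $G^{-1}B$, where
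\begin{align}
G_{ji}&=\tr\big(f^j(1+\ad e)^{-1}f^i\big)=(-1)^{i+j}\tr\big(f^j(\ad e)^{i+j}f^i\big),\\
B_{ji}&=\tr\big(f^j[e^l,(1+\ad e)^{-1}f^i]\big)=(-1)^m\tr\big(f^j[e^l,(\ad e)^mf^i]\big).
\end{align}
Here $m=i+j-l$, and $B_{ji}=0$ if $m<0$.

The identity $\exp(x\ad e)f^i=(f+xh-x^2e)^i$ gives $(\ad e)^{2i}f^i=(-1)^i(2i)!\,e^i$ and $(\ad e)^{2i+1}f^i=0$. Hence $G$ is diagonal, and $G_{ii}$ has the sign $(-1)^i$.

Transposition about the antidiagonal fixes $e$ and $f$, preserves traces and reverses commutators. It gives $B_{ji}=(-1)^{m+1}B_{ji}$, so $B_{ji}=0$ unless $m$ is odd. The operators $\ad e$ and $\ad e^l$ commute and are antisymmetric for the trace form, so $B_{ij}=(-1)^{m+1}B_{ji}$. Therefore $B$ is symmetric.

For $l=N-1$, we have $B_{ji}=0$ when $i+j<N$. When $i+j=N$, the identity $[[e,f^i],f^j]=-2ij\,f^{i+j-1}$ gives
\begin{equation}
B_{ji}=-\tr\big(e^{N-1}[[e,f^i],f^j]\big)=2ij\,\tr\big(e^{N-1}f^{N-1}\big)\neq0 .
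\end{equation}
Thus $B$ is antitriangular with nonzero antidiagonal, and $M$ is invertible.

For $l=2$, the entry $B_{ji}$ vanishes unless $i+j$ is odd. Then $B$ anticommutes with $S=\mathrm{diag}((-1)^i)$. The matrix $G^{-1}B$ is similar to $S\,|G|^{-1/2}B\,|G|^{-1/2}$, which is real and antisymmetric. Therefore $\mathbb R^{N-1}=\ker M\oplus\im M$.

\end{document}
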